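\documentclass[aps,prd,onecolumn,notitlepage,nofootinbib,amsmath,amssymb]{revtex4-2}
\usepackage{bm,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\vc}[1]{{\bm{#1}}}
\newcommand{\tn}[1]{{\mathsf{#1}}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Av}{\bm{\mathcal{A}}}
\newcommand{\NF}{SEOB$_\text{NF}$}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\allowdisplaybreaks

\begin{document}

\title{Effective-one-body Hamiltonians with generic spins:\\
a unique gauge at all orders and the complete 4.5 post-Newtonian dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Misaligned spins make the orbit of a compact binary precess, and waveform models
need an accurate Hamiltonian for this motion. The effective-one-body (EOB)
Hamiltonians available for generic spins are complete through fourth
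post-Newtonian (4PN) order, and their gauge is fixed case by case. We prove that,
at every PN order and every order in both spins, a local two-body Hamiltonian is
canonically equivalent to exactly one deformed Kerr Hamiltonian in an explicit
normal form. Every coefficient of this form is gauge invariant. All terms of the
correction potentials that are nonlinear in the momentum vanish with the radial
momentum, and they do so with the highest possible power. We then construct the
normal form through 4.5PN order for arbitrary masses, spin directions, and
spin-induced multipoles. The new ingredient is the next-to-leading-order
cubic-in-spin EOB potential, which we derive from the two test-body limits and
Lorentz invariance. We check the derivation against lower-order EOB potentials and
published one-loop scattering amplitudes.
\end{abstract}

\maketitle

\section{Introduction}

Spin precession modulates the gravitational waves emitted by a compact binary and
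carries information on how the binary formed. Measuring it requires waveform models
that hold for all spin directions. In the effective-one-body (EOB)
approach~\cite{BD99}, the conservative part of such a model is a test-body
Hamiltonian, deformed so that it reproduces the post-Newtonian (PN) two-body
dynamics up to a canonical transformation.

Without spin, Damour, Jaranowski, and Sch\"afer (DJS) fixed this transformation by
letting the corrections depend on the momentum only through its radial component
$p_r$~\cite{DJS00}. The same condition works for the spin-orbit
coupling~\cite{DJS08}. Whether it extends to quadratic order in spin was left open
in Ref.~\cite{BJ13}. Building on Refs.~\cite{Damour01,BD15}, Khalil, Steinhoff,
Vines, and Buonanno~\cite{KSVB} obtained spinning EOB (SEOB) Hamiltonians that are
complete at 4PN order for generic spins and bodies. They proposed giving the
nongeodesic terms the highest possible power of $p_r$, and fixed the remaining
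freedom by hand. The precessing Hamiltonian of SEOBNRv5~\cite{v5} also contains the
spin terms through 4PN order.

Two sectors enter at 4.5PN order. The next-to-next-to-next-to-leading-order
(N$^3$LO) spin-orbit coupling is known in EOB form~\cite{Antonelli}. The
next-to-leading-order (NLO) cubic-in-spin dynamics is known in other gauges, from
effective field theory~\cite{LMV,LMY} and from amplitudes~\cite{CCH,Bern}. To our
knowledge it has not been included in a generic-spin EOB Hamiltonian. Higher-spin
post-Minkowskian (PM) information has been used for aligned
spins~\cite{SEOBPM,LEOB}, and for generic spins at 1PM order~\cite{Vines}. The
recent covariant model of Ref.~\cite{UEOB} treats black holes with generic spins at
2PM order through quadratic order in spin. That work also proves that its isotropic
gauge is unique without spin, and finds that uniqueness is lost when spins are
included.

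This paper has two results. The first is an existence and uniqueness theorem for a
generic-spin version of the DJS gauge, valid at all PN orders and all orders in spin
for the local-in-time dynamics. The second is the Hamiltonian in this normal form,
called \NF, through 4.5PN order for black holes and neutron stars
(see Table~\ref{tab:models}).

Section~\ref{sec:ansatz} introduces the Hamiltonian and states the theorem, which is
proved in Sec.~\ref{sec:proof}. Section~\ref{sec:45} derives the 4.5PN terms,
Sec.~\ref{sec:compare} compares them with earlier results, and
Sec.~\ref{sec:conclude} concludes. Appendices~\ref{app:test} and \ref{app:S2} contain
two longer calculations, and Appendix~\ref{app:coeffs} lists the potentials.

\begin{table}[b]
\caption{Generic-spin EOB Hamiltonians closest to the present work.}
\label{tab:models}
\begin{ruledtabular}
\begin{tabular}{llc}
Hamiltonian & spin terms included & reference\\ \hline
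SEOB$_\text{TM}$, SEOB$_\text{TS}$ & complete through 4PN & \cite{KSVB}\\
SEOBNRv5 & complete through 4PN & \cite{v5}\\
covariant EOB & black holes: all spin orders at 1PM, quadratic order at 2PM & \cite{UEOB}\\
\NF & complete through 4.5PN; gauge unique at all orders & this paper
\end{tabular}
\end{ruledtabular}
\end{table}

\subsection*{Notation}

Let $M=m_1+m_2$, $X_i=m_i/M$, $\nu=X_1X_2$, and $\mu=\nu M$. We set $GM=c=1$ and
divide momenta and Hamiltonians by $\mu$. With $\vc a_i=\vc S_i/m_i$,
$\epsilon_1=X_2$, and $\epsilon_2=X_1$, the nonzero Poisson brackets are
\begin{equation}
\{r^j,p_k\}=\delta_{jk},\qquad \{a_i^j,a_i^k\}=\epsilon_i\,\varepsilon_{jkl}\,a_i^l .
\end{equation}
We call their contributions the orbital and the spin bracket. We also use
\begin{gather}
\vc a=\vc a_1+\vc a_2,\qquad \vc s=\epsilon_1\vc a_1+\epsilon_2\vc a_2,\qquad
u=1/r,\qquad \vc n=u\vc r,\qquad p_r=\vc n\cdot\vc p,\nonumber\\
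\vc p_\perp=\vc p-p_r\vc n,\qquad \vc\ell=\vc n\times\vc p=u\vc L,\qquad
D=\vc p\cdot\nabla .
\end{gather}
For a vector $\vc x$ we write $N_x=\vc n\cdot\vc x$, $\ell_x=\vc\ell\cdot\vc x$, and
$S_x=(\vc x\times\vc p)\cdot\nabla$, with $N_i$ and $\ell_i$ for $\vc x=\vc a_i$.
Sans-serif letters are symmetric tensors, and juxtaposition is the symmetrized tensor
product with unit weight. The subscripts $n$, $p$, $\perp$ denote contraction with
$\vc n$, $\vc p$, $\vc p_\perp$. The quadrupole and octupole constants
$C_i=C_{i(\text{ES}^2)}$ and $B_i=C_{i(\text{BS}^3)}$ equal 1 for black holes, and a
tilde subtracts this value.

\section{Spinning effective-one-body Hamiltonian in normal form}
\label{sec:ansatz}

\subsection{The effective Hamiltonian}

We use the energy map $\mu H^\text{EOB}=M\sqrt{1+2\nu(H^\text{eff}-1)}$ and start
from a test mass in a Kerr spacetime with spin $\vc a$. References~\cite{BD15,KSVB}
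treat the Boyer-Lindquist coordinates as spherical coordinates for $\vc r$. We treat
them as oblate spheroidal coordinates, as in Ref.~\cite{VS}. The Boyer-Lindquist
radius $R$ is then the positive root of $R^4-(r^2-a^2)R^2-(\vc a\cdot\vc r)^2=0$, and
\begin{equation}
\Sigma=R^2+\frac{(\vc a\cdot\vc r)^2}{R^2},\quad
\Lambda=(R^2+a^2)\Sigma+2R(R^2+a^2-\Sigma),\quad
p_R=\frac{R^2\,\vc r\cdot\vc p+(\vc a\cdot\vc r)(\vc a\cdot\vc p)}{R(R^2+a^2)} .
\end{equation}
Our ansatz is
\begin{subequations}\label{Heff}
\begin{gather}
H^\text{eff}=\frac{2R}{\Lambda}\vc L\cdot\vc a+W_-
+\sqrt{(A^\text{K}+\delta A)\,(1+p^2+B^\text{K}+W_+)},\\
A^\text{K}=\frac{(R^2-2R+a^2)\Sigma}{\Lambda},\qquad
B^\text{K}=-\frac{2R}{\Sigma}p_R^2-\frac{2R\,(\vc L\cdot\vc a)^2}{\Lambda(R^2+a^2)} .
\end{gather}
\end{subequations}
The potential $\delta A$ is independent of $\vc p$, $W_+$ is even and at least
quadratic in $\vc p$, and $W_-$ is odd in $\vc p$. When all three vanish,
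Eq.~\eqref{Heff} is the Kerr Hamiltonian, which in these coordinates reduces to
$\gamma\equiv\sqrt{1+p^2}$ as $G\to0$ at fixed $\vc a$.

\subsection{Matching to post-Newtonian results}

A \emph{local} Hamiltonian is a formal series of terms
$u^d(\ln u)^mP(\vc n,\vc p,\vc a_1,\vc a_2)$. Here $P$ is a polynomial of degree $k$
in $\vc p$ and degree $\sigma\le d$ in the spins, invariant under rotations and
parity, and $m$ is bounded at each $(d,k)$. Time reversal makes $k+\sigma$ even. A
local generator is defined in the same way, with $u^{d-1}$ in place of $u^d$, with
$d\ge1$, and with $k+\sigma$ odd. In both cases we call $d$ the order, and we require
terms with $d\le1$ to contain no spins or logarithms. A term scales as $G^{d-\sigma}$
and has \emph{weight} $w=2(d-\sigma)+k$. Its PN order in a Hamiltonian is
$w/2+\sigma-1$.

We assume that the $d=0$ part of the two-body Hamiltonian is the energy $E(p)$ of two
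free particles. The canonical extension of $\vc p\to\vc p\,E(p)/M$ preserves
locality. After this rescaling, inverting the energy map gives a local Hamiltonian
$H=\gamma+O(u)$.

Each polynomial $P$ is a sum of contractions of symmetric trace-free (STF) spin
tensors with STF orbital tensors of the same rank. We represent an orbital tensor by
its contraction with a complex null vector $\vc\zeta$. For even $l$, define
\begin{equation}\label{normal}
P_j^{dkl}=u^d\,p_r^{k-j}(\vc\zeta\cdot\vc p)^j(\vc\zeta\cdot\vc n)^{l-j},\qquad
0\le j\le J\equiv\left\lfloor\frac{\min(k,l)-\bar k}{2}\right\rfloor,
\end{equation}
where $\bar k=k\bmod2$. We call a potential \emph{normal} if, apart from powers of
$\ln u$, its orbital tensors are combinations of the $P_j^{dkl}$ (even rank) and the
$\ell_\zeta P_j^{dkl}$ (odd rank). Without spin and at linear order in spin, this is
the DJS gauge.

\begin{theorem}
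For every local Hamiltonian $H=\gamma+O(u)$ there are unique normal potentials
$\delta A$, $W_\pm$ and a unique local generator $g$ such that
\begin{equation}\label{trafo}
H^{\rm eff}=H+\{g,H\}+\tfrac12\{g,\{g,H\}\}+\dots
\end{equation}
The potentials have the following properties.
\begin{enumerate}
\item[(i)] At $p_r=0$, $W_+$ vanishes and $W_-$ is linear in $\vc L$ with a
momentum-independent coefficient.
\item[(ii)] Two local Hamiltonians have the same potentials if and only if they
predict the same changes of momentum and spins in scattering.
\item[(iii)] If $H$ is free at $G=0$, the potentials vanish at $G=0$.
\end{enumerate}
\end{theorem}

By (ii), every coefficient is gauge invariant, so no ansatz that covers all local
Hamiltonians can have fewer of them. The lemma below shows that the powers of $p_r$
are also optimal.

\section{Gauge fixing at all orders}
\label{sec:proof}

\subsection{Reduction modulo total derivatives}

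The rotational invariants of $\vc n$, $\vc p$, $\vc\zeta$ are polynomials in their
scalar products, possibly multiplied once by $\ell_\zeta$. Spin tensors are even under
parity, so the factor $\ell_\zeta$ is present exactly for odd rank. Since $D\vc L=0$,
factoring out $\vc\zeta\cdot\vc L$ reduces odd rank to even rank, with
$(d,k,l)\to(d+1,k-1,l-1)$. It is therefore enough to consider, for even $l$, the
space $\mathcal V^{dkl}$ spanned by
\begin{equation}\label{basis}
u^d\,p^{2c}\,p_r^{k-2c-j}(\vc\zeta\cdot\vc p)^j(\vc\zeta\cdot\vc n)^{l-j},
\qquad 2c+j\le k,\quad j\le l .
\end{equation}
These monomials are linearly independent, because $\vc\zeta\cdot\vc n$ and
$\vc\zeta\cdot\vc p$ take arbitrary values on the null cone when $\vc\ell\ne0$.

\begin{lemma}
Let $d\ge2$. The map $D:\mathcal V^{d-1,k-1,l}\to\mathcal V^{dkl}$ is injective, and
every $F\in\mathcal V^{dkl}$ has a unique decomposition
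$F=Dg+\sum_{j=0}^Jc_jP_j^{dkl}$. The sum vanishes if and only if the integrals of $F$
along all lines $\vc r=\vc b+z\vc p$ missing the origin vanish. If $F$ is divisible by
a power of $p_r$, the sum is divisible by the same power.
\end{lemma}

Line integrals were used for the nonspinning uniqueness proof of Ref.~\cite{UEOB}.
There, each order has one invariant. Here we must show that a matrix of such integrals
is nonsingular for all $d$, $k$, $l$.

\begin{proof}
If $Dg=0$, then $g$ is constant along lines and decays at infinity, so $g=0$. The
image of $D$ thus has codimension $\dim\mathcal V^{dkl}-\dim\mathcal V^{d-1,k-1,l}$.
This is the number of pairs $(c,j)$ with $2c+j=k$ and $j\le l$, which is $J+1$.

Take orthogonal unit vectors $\vc b$ and $\vc p$, and write
\begin{equation}
\int_{-\infty}^\infty F(\vc b+z\vc p,\vc p)\,dz
=\sum_qF_q\,(\vc\zeta\cdot\vc p)^q(\vc\zeta\cdot\vc b)^{l-q}.
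\end{equation}
The $F_q$ vanish on the image of $D$. We use the $J+1$ values
$q=\bar k,\bar k+2,\dots,\bar k+2J$, none of which exceeds $l$. On the line,
$r^2=1+z^2$ and $p_r=z/r$. For the monomial \eqref{basis}, the binomial theorem and
Euler's beta integral give
\begin{equation}
F_q=\binom{l-j}{q-j}
\frac{\Gamma\big(\frac{k+q+1}2-j-c\big)\,\Gamma\big(\frac{d+l-q-1}2\big)}
{\Gamma\big(\frac{d+k+l}2-j-c\big)},
\end{equation}
which is zero for $q<j$. Hence $F$ and $\sum_jc_jP_j^{dkl}$ have the same $F_q$ if
and only if
\begin{subequations}\label{interp}
\begin{gather}
\sum_{j=0}^J\frac{(l-j)!\,c_j}{\Gamma\big(\frac{d+k+l}2-j\big)}\,\pi_j(q)
=\frac{q!\,(l-q)!\,F_q}{\Gamma\big(\frac{d+l-q-1}2\big)\,\Gamma\big(\frac{k+q+1}2-J\big)},
\label{interpa}\\
\pi_j(q)=\prod_{t=0}^{j-1}(q-t)\prod_{t=j+1}^{J}\Big(\frac{k+q+1}2-t\Big).
\end{gather}
\end{subequations}
Each $\pi_j$ is a polynomial of degree $J$. It vanishes at $q=0,\dots,j-1$, while
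$\pi_j(j)>0$ because $J\le k/2$. The $\pi_j$ are therefore a basis of the polynomials
of degree at most $J$. Such a polynomial is fixed by its values at $J+1$ points, so
Eq.~\eqref{interp} has exactly one solution. It follows that the $P_j^{dkl}$ are
independent modulo the image of $D$. By the dimension count they span a complement,
and the line integrals determine the $c_j$.

Finally, let $F$ be divisible by $p_r^{k-i}$. For $i\ge J$ there is nothing to prove.
For $i<J$, only monomials with $2c+j\le i$ occur in $F$. For each of them the
right-hand side of Eq.~\eqref{interpa} is $\prod_{t=i+1}^J[(k+q+1)/2-t]$ times a
polynomial of degree $i-c\le i$. These functions lie in a space of dimension $i+1$,
which contains $\pi_0,\dots,\pi_i$ and is thus spanned by them. Hence $c_j=0$ for
$j>i$.
\end{proof}

We need two extensions of the decomposition. For $d=1$ only $l=0$ and even $k$ occur.
Then $g(p^2,p_r)$ is odd in $p_r$ and $Dg=u(p^2-p_r^2)\,\partial g/\partial p_r$, so
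$D$ is injective and $up_r^k$ spans a complement. For terms with logarithms,
$D[(\ln u)^mg]=(\ln u)^mDg-mup_r(\ln u)^{m-1}g$, so existence and uniqueness follow by
descending induction on $m$.

\subsection{Proof of the theorem}

Let $g_d$ be the part of $g$ of order $d$, so that $\{g_d,\gamma\}=Dg_d/\gamma$. The
orbital bracket of $g_d$ with a term of order $d'\ge1$ has order $d+d'$. The spin
bracket has order $d+d'-1$ and vanishes unless $d,d'\ge2$. Both orders exceed
$\max(d,d')$, and both brackets preserve locality and add the powers of $G$. The part
of Eq.~\eqref{trafo} of order $d$, multiplied by $\gamma$, therefore reads
\begin{equation}\label{homol}
\tfrac12\gamma^2\delta A_d+\tfrac12W_{+,d}+\gamma W_{-,d}-Dg_d=F^{[d]},
\end{equation}
where $F^{[d]}$ is local and is fixed by $H$ and the lower orders. Expand
$\gamma=1+O(p^2)$. At momentum degree $k$, the unknowns of degree $k$ enter
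Eq.~\eqref{homol} as one normal term minus $Dg_d$, and everything else is known from
lower $k$. The lemma gives exactly one solution. Induction on $k$, and then on $d$,
proves existence and uniqueness.

Property (i) holds because $j\le k/2$, so that $P_j^{dkl}$ contains $p_r$ unless
$k=0$. For (iii), the $G^0$ terms of Eq.~\eqref{trafo} form a closed system. If $H$ is
free at $G=0$, this system has the zero solution, which is then the only one.

For (ii), local generators do not change the asymptotic $\vc p$, $\vc L$, and
$\vc a_i$, so equal potentials give equal scattering. Conversely, suppose that two
sets of potentials differ. Take the lowest $d$, and then the lowest $k$, at which they
do. At order $b^{-d}$ in the impact parameter and leading order in $p$, the difference
of the impulses is proportional to the $\vc b$-gradient of the line integral of a
nonzero normal term. For $d\ge2$, the coefficient of the highest power of $\ln b$ in
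this integral is nonzero by the lemma. It is homogeneous of degree $1-d$, so its
gradient is nonzero too. For $d=1$ the term is $up_r^k$, and the gradient is
$-2p^{k-1}\vc b/b^2$. This completes the proof.

\section{Effective-one-body Hamiltonian at 4.5PN order: \NF}
\label{sec:45}

Through 4.5PN order we need the weights $w\le10,9,6,5,2$ for $\sigma=0,1,2,3,4$,
respectively. Canonical transformations lower neither $w$ nor $\sigma$. By uniqueness,
each sector can thus be computed from any Hamiltonian that is correct up to its own $w$
and $\sigma$, and the results can be combined.

For $\sigma=0$ and $1$ we use the DJS-gauge results of Refs.~\cite{DJS15,Antonelli}.
As in Ref.~\cite{KSVB}, the 4PN tail is included through its small-eccentricity
expansion~\cite{DJS15}; it couples to the spins only from 5.5PN order on. The $w=6$
terms with $\sigma=2$ are transformed from Ref.~\cite{KSVB} in
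Appendix~\ref{app:S2}. In this section we derive all terms with $\sigma\le3$ and
$w\le5$, together with the leading terms with $\sigma=4$.

\subsection{Test-body limit}

Define two linear maps on symmetric tensors by
\begin{equation}
\T[\vc x\vc x\vc x]=S_x(\vc x\cdot\nabla)^2u=3u^4\ell_x(5N_x^2-x^2),\qquad
\varphi[\vc x,\tn M]=u^3\,\vc n\cdot(\vc x\times\tn M\vc n).
\end{equation}
Expanding products of Levi-Civita symbols gives, for harmonic $\psi$,
\begin{subequations}\label{ident}
\begin{align}
S_x^2\psi&=-\big[p^2(\vc x\cdot\nabla)^2+x^2D^2-2(\vc p\cdot\vc x)(\vc x\cdot\nabla)D\big]\psi,\\
S_x\tn M^{ij}\partial_{ij}u&=\T[\vc x\tn M]+2D\varphi[\vc x,\tn M].
\end{align}
\end{subequations}
The Newtonian interaction of the spin-induced multipoles is $-U$,
where~\cite{VS,CHKL}
\begin{equation}
U=\re\big[\mathcal M_1(i\vc a_1\cdot\nabla)\mathcal M_2(i\vc a_2\cdot\nabla)\big]u,\qquad
\mathcal M_i(x)=1+x+\tfrac12C_ix^2+\tfrac16B_ix^3+\tfrac1{24}C_{i(\text{ES}^4)}x^4+\dots
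\end{equation}
Its quadratic part $U_q$ and the corresponding vector potential $\Av$ are
\begin{gather}
U_q=-\tfrac12\tn Q^{ij}\partial_{ij}u,\qquad \vc p\cdot\Av=u^2\ell_a-\tfrac16\T[\tn O],\nonumber\\
\tn Q=C_1\vc a_1\vc a_1+2\vc a_1\vc a_2+C_2\vc a_2\vc a_2,\qquad
\tn O=B_1\vc a_1\vc a_1\vc a_1+3C_1\vc a_1\vc a_1\vc a_2+(1\leftrightarrow2).
\end{gather}

Consider a test body with rescaled spin $\vc t$ in the field of a body with rescaled
spin $\vc b$. Appendix~\ref{app:test} shows that its Hamiltonian through weight 5 is
$\gamma+F_1+F_2$, evaluated at the position
$\vc y=\vc r+\vc t\times\vc p/(1+\gamma)$, with
\begin{subequations}\label{Ftest}
\begin{align}
F_1&=-(1+\tfrac32p^2)U+2\vc p\cdot\Av,\\
F_2&=\tfrac12u^2-u^3(6\ell_b+\tfrac{11}2\ell_t)+F_2^{(2)}+F_2^{(3)},\\
F_2^{(2)}&=u^4\Big[2b^2-3N_b^2-\tfrac12C_b(3N_b^2-b^2)+4\,\vc t\cdot\vc b-\tfrac{17}2N_tN_b
+\tfrac12(t^2-N_t^2)-\tfrac32C_t(3N_t^2-t^2)\Big].
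\end{align}
\end{subequations}
The cubic part $F_2^{(3)}$ is given in Table~\ref{tab:test}, in the normal basis
\begin{gather}
e_1=u^5\ell_1a_1^2,\qquad e_2=u^5\ell_1N_1^2,\qquad e_3=u^5\ell_2a_1^2,\qquad
e_4=u^5\ell_1\,\vc a_1\cdot\vc a_2,\nonumber\\
e_5=u^5(\ell_2N_1^2+2\ell_1N_1N_2),\qquad e_6=u^5p_rN_1N_w,\qquad
\vc w\equiv\vc a_1\times\vc a_2,\label{ebasis}
\end{gather}
completed by $1\leftrightarrow2$. Other terms are reduced to this basis, modulo the
image of $D$, by
\begin{equation}\label{rules}
u^5\ell_2N_1^2\simeq\tfrac13(e_3-e_4+e_5-4e_6),\quad
u^5N_1\,\vc p\cdot\vc w\simeq3e_6-\tfrac12(e_3-e_4),\quad
u^5N_w\,\vc p\cdot\vc a_1\simeq3e_6+\tfrac12(e_3-e_4).
\end{equation}
These rules follow from $D(u^4N_1N_w)\simeq0$ and the vector identities
$\vc p_\perp\cdot\vc w=\ell_1N_2-\ell_2N_1$ and
$u^5(N_w\,\vc p\cdot\vc a_1-N_1\,\vc p\cdot\vc w)=e_3-e_4$.

\subsection{Dependence on the mass ratio}

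That the test-body limits fix the dynamics at order $G^2$ is known from the mass
dependence of scattering observables~\cite{VSB,Damour20}. We use a version of this
argument that works directly with the action.

Each body is described by the worldline action of Ref.~\cite{LS}, which is $m_i$
times a mass-independent functional at fixed $\vc a_i$, $C_i$, $B_i$. Integrating out
the field in harmonic gauge gives a Poincar\'e-invariant interaction. Its $G$ term is
proportional to $m_1m_2$, its $G^2$ terms to $m_1m_2^2$ and $m_1^2m_2$, and its $G^3$
terms have weight at least 6. We use the first-order form of the action, with
covariant worldlines $y_i$ and unit vectors $u_i=p_i/m_i$, and expand the interaction
about the instantaneous rest frame of $u_2$.

Time derivatives in the interaction are removed by covariant redefinitions of the
variables~\cite{DS91}. The shift of body 1 is proportional to $Gm_2$, and that of
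body 2 to $Gm_1$, so the mass dependence is preserved. The $G$ term becomes
$-\mu\int d\tau_2\,\hat F$. Here $d\tau_2=-u_2\cdot dy_2$, and $\hat F$ is a
mass-independent function of the separation $\vc y'$, the spatial part $\vc p'$ of
$u_1$, and the spins, all in that frame. Taking $m_1\to0$ shows that $\hat F=F_1$ up
to a total derivative, which another such redefinition removes.

We now go to the center-of-mass frame, where $\vc u_1=X_2\vc p$ and
$\vc u_2=-X_1\vc p$. These are collinear, so there is no Wigner rotation. The free
action is canonical in the Newton-Wigner positions
$\vc r_i=\vc y_i-\vc a_i\times\vc u_i/(1+u_i^0)$, which gives
\begin{equation}\label{shift}
\vc y\equiv\vc y_1-\vc y_2=\vc r+\big[\tfrac12\vc s-\tfrac18p^2\vc s'\big]\times\vc p,
\qquad \vc s'=(1-\nu)\vc s-\nu\vc a .
\end{equation}
Let $F=-U+2\vc p\cdot\Av$ and $\vc h_i=2\Av+\vc a_i\times\nabla U$. The leading
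equations of motion are $\dot{\vc p}=-\nabla F$, $\dot{\vc y}_1=X_2(\vc p+\vc h_1)$,
and $\dot{\vc y}_2=-X_1(\vc p+\vc h_2)$. Events that are simultaneous for body 2 are
separated by $\Delta t=-X_1\vc p\cdot\vc y$. To relative weight 2,
\begin{equation}
\vc y'=\vc y+\Delta t\,(\dot{\vc y}_1+\tfrac12X_1\vc p),\quad
\vc p'=(1+\tfrac\nu2p^2)\vc p+\Delta t\,X_2\dot{\vc p},\quad
\frac{d\tau_2}{dt}=1-X_1^2(\tfrac12p^2+\vc p\cdot\vc h_2).
\end{equation}
The time shift of $\vc a_1$ does not contribute, because
$\dot{\vc a}_i\cdot\partial U/\partial\vc a_i=0$ at leading order.

Substitute these expressions in $F_1\,d\tau_2/dt$ and add the total time derivative of
$\lambda(\vc p\cdot\vc y)F$, where $\lambda=(X_1+\nu)/2$. With
$\vc h=X_2\vc h_1+X_1\vc h_2$, the result is $F_1+\nu p^2(F+\vc p\cdot\Av)$ plus
\begin{equation}\label{frame}
F\big[\lambda\,\vc y\cdot\dot{\vc p}+\vc p\cdot(\lambda\vc h-X_1^2\vc h_2)\big]
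+(\vc p\cdot\vc y)\big[2(\lambda-\nu)\,\dot{\vc p}\cdot\Av+(\lambda\vc h-\nu\vc h_1)\cdot\nabla F\big].
\end{equation}
All other $G^2$ terms are linear in $X_1$ and $X_2$, since their frame corrections
have weight at least 6. Modulo such linear terms,
\begin{equation}
\lambda\to\tfrac\nu2,\qquad
\lambda\vc h-X_1^2\vc h_2\to\tfrac\nu2(\vc h_1+\vc h_2+\vc h),\qquad
\lambda\vc h-\nu\vc h_1\to-\tfrac\nu2(\vc h_1+\vc h_2-\vc h),
\end{equation}
and the second bracket in Eq.~\eqref{frame} cancels at the required weight. The
linear terms are fixed, up to a total derivative, by the two test-body limits.
Therefore, omitting the rest mass,
\begin{subequations}\label{Hreal}
\begin{align}
H^\text{PN}&=\tfrac12p^2-\tfrac18(1-3\nu)p^4
+\big[F_1+\nu p^2(F+\vc p\cdot\Av)+V\big]_{\vc r\to\vc y},\\
V&=\langle F_2\rangle-\tfrac\nu2\big[F\,\vc r\cdot\nabla F+U(6\,\vc p\cdot\Av-S_{a+s}U)\big],
\end{align}
\end{subequations}
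where $\langle F_2\rangle=X_2F_2|_{(t,b)=(1,2)}+X_1F_2|_{(t,b)=(2,1)}$.

\subsection{Canonical transformation}

We abbreviate
\begin{subequations}\label{defs}
\begin{gather}
\vc m=2\vc a-\tfrac12\vc s,\quad
\vc j=-\tfrac18[9\nu\vc a+(5-3\nu)\vc s],\quad
\vc x=-\tfrac18[\nu\vc a+(5-7\nu)\vc s],\quad
\vc v=\tfrac14\vc a-\tfrac1{48}\vc s,\\
\tn T=\vc a\vc s-\tfrac18\vc s\vc s,\qquad
\tn Y=\tfrac12(1-\nu)\tn Q-\tn T-\tfrac12\vc a\vc a,\\
\tn I=2\tn T+\vc a\vc a,\qquad
\tn E=-3\tn Y-\tfrac12\vc a\vc a+\tn 1\,\tr(\tn Y-\tn T-\tfrac12\vc a\vc a),\\
\tn\Theta=\tfrac14\vc s\tn Q-\tfrac13\tn O,\qquad
\tn Z=\tfrac\nu2\tn O-\tfrac12\vc x\tn Q-\vc v\vc s\vc s .
\end{gather}
\end{subequations}
The inverse energy map gives $1+H^\text{PN}+\frac\nu2(H^\text{PN})^2$. We insert
Eq.~\eqref{shift} and label terms, including those of $V$, by their weight:
\begin{subequations}
\begin{align}
H_2&=\tfrac12p^2-U,\\
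H_3&=2\vc p\cdot\Av-\tfrac12S_sU=u^2\ell_m+\T[\tn\Theta]+\tfrac12D\varphi[\vc s,\tn Q],\\
H_4&=-\tfrac18(1-3\nu)p^4-(\tfrac32+\nu)p^2U+S_s(\vc p\cdot\Av)-\tfrac18S_s^2U+V_4+\tfrac\nu2H_2^2,\\
H_5&=p^2\big[3\nu\,\vc p\cdot\Av-(\tfrac34+\tfrac\nu2)S_sU+\tfrac18S_{s'}U\big]
+\tfrac14S_s^2(\vc p\cdot\Av)-\tfrac1{48}S_s^3U+V_5+\tfrac12S_sV_4+\nu H_2H_3 .
\end{align}
\end{subequations}
Spin brackets with $H_2$ and $u^2\ell_m$ are derivatives along the first and second
term, respectively, of
\begin{equation}\label{prec}
\dot{\vc a}_1=\epsilon_1u^3\big[3(C_1N_1+N_2)\,\vc n\times\vc a_1+\vc a_1\times\vc a_2\big]
+\kappa_1u^2\,\vc\ell\times\vc a_1,\qquad \kappa_i=2\epsilon_i-\tfrac12\epsilon_i^2,
\end{equation}
and of its image under $1\leftrightarrow2$.

Equations~\eqref{ident} determine the generators that bring the terms of order $G^0$
and $G$ to the form \eqref{Heff}:
\begin{subequations}
\begin{align}
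g^{(1)}&=-\nu(\vc r\cdot\vc p)(H_2+H_3),\qquad g^{(2)}=p_r,\qquad
g^{(3)}=-up_r\ell_j,\qquad g^{(4)}=u^2(\tn I_{np}+p_r\tn E_{nn}),\\
g^{(5)}&=-(\vc r\cdot\vc p)\T[\tn Z]+p^2\big(\varphi[\vc x,\tn Q]+\tfrac12\varphi[\vc a,\vc s\vc s]\big)
+\big[s^2D-2(\vc p\cdot\vc s)\,\vc s\cdot\nabla\big]S_vu,\\
g^{(6)}&=-\tfrac12\varphi[\vc s,\tn Q]\,H^\text{eff}.
\end{align}
\end{subequations}
The first of these includes the momentum rescaling. The first five have weight at
least 3, so they act linearly through weight 5. We apply $g^{(6)}$ last; it is cubic
in spin and also acts linearly. The Kerr terms to be subtracted are
\begin{subequations}
\begin{align}
A^\text{K}&=1-2U^\text{K}+4u^4(a^2-N_a^2)+\dots,\\
B^\text{K}&=-2up_r^2+u^3\big[p_r^2(a^2+5N_a^2)-4p_rN_a\,\vc p\cdot\vc a-2\ell_a^2\big]+\dots,\\
2R\,\vc L\cdot\vc a/\Lambda&=2u^2\ell_a-\tfrac13\T[\vc a\vc a\vc a]-4u^5\ell_a(a^2-N_a^2)+\dots,
\end{align}
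\end{subequations}
where $U^\text{K}$ is $U$ with all multipole constants equal to 1.

At weights 2 and 4 we find
\begin{subequations}\label{NLOeven}
\begin{align}
\delta A&=-2(U-U^\text{K})+2\langle F_2^{(2)}\rangle
+u^4\big(9\tn Q_{nn}-3\tr\tn Q+4\tr\tn T-10\tn T_{nn}-2a^2\big),\\
W_+&=6u^3\big[p_r^2(3\tn Y_{nn}-\tr\tn Y)-2p_r\tn Y_{n\perp}\big].
\end{align}
\end{subequations}
The terms linear in spin are
\begin{subequations}\label{SO}
\begin{gather}
W_-^{S}=u^2\big[(G_S-2)(\ell_a-\ell_s)+(G_{S^*}-2)\ell_s\big],\label{SOa}\\
G_S=2-\tfrac58\nu u-\tfrac{27}8\nu p_r^2+\dots,\qquad
G_{S^*}=\tfrac32-(\tfrac98+\tfrac34\nu)u-(\tfrac{15}8+\tfrac94\nu)p_r^2+\dots\label{SOb}
\end{gather}
\end{subequations}
The terms cubic in spin are
\begin{equation}\label{WS3}
W_-^{S^3}=\T[\tn\Theta+\tfrac13\vc a\vc a\vc a]-(\vc r\cdot\vc p)\,D\T[\tn Z]+K,\qquad
K\simeq4u^5\ell_a(a^2-N_a^2)+\sum_{i=1}^6K_i .
\end{equation}
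Here $K_i$ is the $G^2$ term produced by $g^{(i)}$, and $K_1$ also contains that of
$H_5$:
\begin{subequations}\label{Ks}
\begin{align}
K_1&=\langle F_2^{(3)}\rangle+\tfrac12S_s\langle F_2^{(2)}\rangle
+\nu\big[2u^2U_q\ell_a-\tfrac13u\T[\tn O]+(\tfrac12S_a-S_s)(uU_q)\big],\\
K_2&=5u\T[\tn\Theta]+4u^2p_r\varphi[\vc s,\tn Q],\\
K_3&=3u^2U_q\ell_j-3u^2p_r\varphi[\vc j,\tn Q],\\
K_4&=3u^5\ell_m(\tn I+\tn E)_{nn}-2u^2p_r\varphi[\vc m,3\tn I+\tn E]+\{g^{(4)},H_2\}_\text{spin},\\
K_5&=u\T[\tn Z]+3u^5\ell_v(s^2-2N_s^2)+2u^2p_r\big(\varphi[\vc a,\vc s\vc s]-\varphi[\vc x,\tn Q]\big),\\
K_6&=-2u^2p_r\varphi[\vc s,\tn Q]-\tfrac12\{\varphi[\vc s,\tn Q],u^2\ell_m\}_\text{spin}.
\end{align}
\end{subequations}
We used $u^5\tn M_{np}\simeq3u^5p_r\tn M_{nn}$ for tensors $\tn M$ built from the spins
alone. The total derivatives dropped at order $G^2$ are removed by a generator of
weight 4, which has no other effect through weight 5. Expanding Eq.~\eqref{Ks} in
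$\vc a_1$ and $\vc a_2$ and applying Eqs.~\eqref{rules} and \eqref{prec} gives the six
polynomials in Eq.~\eqref{cs}. The last two terms of Eq.~\eqref{WS3} are the 4.5PN
cubic-in-spin potential.

\section{Comparison with earlier results}
\label{sec:compare}

The derivation of Eqs.~\eqref{NLOeven}--\eqref{WS3} used no finite-mass-ratio NLO
input, so its lower orders serve as checks. Equation~\eqref{SOb} is the NLO result of
Ref.~\cite{DJS08}. Equation~\eqref{NLOeven} agrees with the NLO potentials of
Ref.~\cite{KSVB}, for all $C_i$, after the transformation of Appendix~\ref{app:S2}.

At cubic order we compare with the one-loop amplitudes of Ref.~\cite{Bern}. The $G^2$
eikonal of Eq.~\eqref{Ftest} is minus the time integral of
$\bar F=F_2+\frac12\{g,F_1\}$, where $g$ is the time-symmetric solution of
$Dg=-\gamma F_1$. Take $\vc p$ along $z$ and the momentum transfer $\vc q$ along $x$,
and factor out the Fourier transform of $u^2$ and one power of $iq/2$ per spin. The
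gradients acting on the two factors of $u$ then become
$\hat{\vc x}\pm i(\hat{\vc y}\sin\psi+\hat{\vc z}\cos\psi)$, with a finite-part average
over $\psi$. This gives
\begin{subequations}
\begin{align}
p\,\bar F_{t^3}&=t_y^3\big[\tfrac52C-\tfrac12C^2+B+p^2(\tfrac{13}2C-C^2+B-\tfrac32)\big]
+t_yt_z^2\big[\tfrac12C^2-\tfrac52C-B+\tfrac52p^2(C-1)^2\big]\nonumber\\
&\quad+t_yt_x^2\big[3C-C^2-2B+p^2(\tfrac{11}2C-2C^2-3B-\tfrac12)\big],\\
p\,\bar F_{b^3}&=(3C+B)\big[b_y^3(1+\tfrac94p^2)-b_yb_z^2(1+\tfrac74p^2)\big]+(C-B)\,b_yb_x^2(2+5p^2),
\end{align}
\end{subequations}
where $C$ and $B$ belong to the spinning body. In the notation of Tables II--IV of
Ref.~\cite{Bern}, with $\sigma^2=1+p^2$ and their $H_2=1$, the six coefficients are
$-\delta^{(3,1)}/2$, $-\delta^{(3,2)}/2$, $\delta^{(3,3)}/(2p^2)$, $-\gamma^{(3,1)}/4$,
$-\gamma^{(3,2)}/4$, and $\gamma^{(3,3)}/(4p^2)$. The two calculations thus agree for
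generic spin directions and multipoles. In the mixed sectors, the terms of $p\bar F$
that contain $t_x$ or $b_x$ are
\begin{equation}
(1-C_t)\big[(4+10p^2)\,t_x^2b_y+2t_xt_yb_x\big]+(1-C_b)(3+\tfrac{15}2p^2)\,b_x^2t_y .
\end{equation}
They vanish for black holes, as required by the spin-shift symmetry found in
Ref.~\cite{Bern}.

The normal form also simplifies the 4PN Hamiltonian. The cubic potential of
SEOB$_\text{TM}$~\cite{KSVB} contains terms of order $G^0$, such as
$-\frac12X_2u^3\ell_1N_1^2(p_\perp^2-5p_r^2)$. The line integral of this term is
nonzero, so it is not pure gauge. It cancels a deflection that the Kerr Hamiltonian in
spherical coordinates produces at $G=0$ when $\vc a$ is dynamical. By property (iii),
no such terms arise in \NF\ at any order.

\section{Conclusions}
\label{sec:conclude}

We showed that the DJS gauge has a generic-spin extension that exists and is unique at
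all PN orders and all orders in spin. It has the smallest possible number of
coefficients and the highest possible powers of $p_r$, and each step of the matching
is the interpolation problem \eqref{interp}. We also constructed the Hamiltonian in
this gauge through 4.5PN order for generic spins and compact objects.

The theorem concerns formal series and the local-in-time dynamics; tails have to be
added separately. We have not compared Eq.~\eqref{Hreal} term by term with the
Hamiltonian of Ref.~\cite{LMY}, and we make no claim about agreement with numerical
relativity near merger. The 5PN spin terms are available in other
gauges~\cite{KLY,LY}. They can be brought to the same normal form without changing any
coefficient given here.

\appendix

\section{Test-body Hamiltonian at order $G^2$}
\label{app:test}

In this appendix $u$, $\vc n$, and $\vc L$ refer to the position $\vc y$, and
$C=C_t$, $B=B_t$.

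Write the stationary background as
$ds^2=-e^{2\Phi}(dt-\vc A\cdot d\vc y)^2+e^{-2\Phi}\bar g_{ij}dy^idy^j$, with Ernst
potential $(1-\xi)/(1+\xi)$. The vacuum equations are~\cite{Exact}
\begin{equation}
(1-|\xi|^2)\bar\nabla^2\xi=-2\xi^*(\bar\nabla\xi)^2,\qquad
(1-|\xi|^2)^2\bar R_{ij}=2\re(\partial_i\xi\,\partial_j\xi^*).
\end{equation}
Hence $\bar g_{ij}=\delta_{ij}+O(G^2)$ and
$\xi\equiv\U+i\omega=\mathcal M_b(i\vc b\cdot\nabla)u+O(G^3)$. Through order $G^2$,
\begin{gather}
\Phi=-\U-\omega^2,\qquad \vc A=-2\vc\alpha+\vc A^\text{II},\qquad
\vc p\cdot\vc\alpha=u^2\ell_b-\tfrac16B_b\T[\vc b\vc b\vc b],\nonumber\\
\nabla\times\vc A^\text{II}=-4(\U\nabla\omega-\omega\nabla\U),\qquad
\mathcal W_{ij}=-(1-2\xi)\partial_{ij}\xi+3\partial_i\xi\partial_j\xi-\delta_{ij}(\nabla\xi)^2 .
\end{gather}
Here $\mathcal W$ is the self-dual Weyl tensor in the orthonormal frame of the static
observers, and the superscripts I and II denote orders in $G$.

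We use the first-order action with the covariant spin condition~\cite{LS,Marsat}.
Couplings quadratic in curvature start at quartic order in spin. Let
$(\gamma_\pi,\vc\pi)$ be the frame components of the unit vector along the momentum.
The self-dual part of the spin tensor is
$\vc z=\gamma_\pi\vc t-(\vc\pi\cdot\vc t)\vc\pi/(1+\gamma_\pi)+i\,\vc t\times\vc\pi$.
The multipole couplings multiply the mass by $1+\delta$, where
\begin{align}
\delta&=-\tfrac12C\re\mathcal W_{zz}+\tfrac16B\im\,(t^\mu\nabla_\mu\mathcal W)_{zz}\nonumber\\
&=\tfrac12C\re\big\{(1+i\vc b\cdot\nabla)\big[u^3(1-3u)(3N_z^2-t^2)\big]\big\}
-\tfrac13B\gamma_\pi(1-5u)\,\T[\vc t\vc t\vc t]_{\vc p\to\vc\pi}
\end{align}
to the required order. The factors $1-3u$ and $1-5u$ are the expansions of
$r_s^{-3}$ and $e^\Phi r_s^{-4}$ in the Schwarzschild metric, with $r_s=|\vc y|+1$.
Including the spin connection, the Lagrangian per unit mass is
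\begin{subequations}\label{Ltest}
\begin{gather}
\mathcal L=\vc p\cdot\dot{\vc y}+\mathcal L_\text{spin}
+\frac{\vc t\cdot(\vc\pi\times\dot{\vc\pi})}{1+\gamma_\pi}-\mathcal H,\qquad
\mathcal H=(1+\delta)\gamma_\pi e^\Phi+e^{2\Phi}\im(\vc z\cdot\vc g),\\
\vc p=(1+\delta)e^{-\Phi}\vc\pi+\mathcal H\vc A+\re(\vc z\times\vc g)+\vc\Gamma,\qquad
\vc g=(1-2i\omega)\nabla\xi .
\end{gather}
\end{subequations}
The term $\mathcal L_\text{spin}$ generates the spin bracket. The vector $\vc\Gamma$
is the connection of $\bar g_{ij}$ contracted with $\vc t$, and its curl is the
Einstein tensor $\bar G_{ij}t^j$.

Write $\vc p=\vc\pi+\vc K+\vc K^\text{II}$ and
$\delta^\text{I}=\delta_0+\vc\pi\cdot\vc d+O(\pi^2)$. Evaluated at $\vc\pi=\vc p$, the
terms we need are
\begin{gather}
\vc K=-\vc k+(\delta_0+\U-\vc t\cdot\nabla\omega)\vc p+(D\omega)\vc t,\qquad
\vc k=2\vc\alpha+\vc\tau,\qquad \vc\tau=-\vc t\times\nabla\U,\nonumber\\
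\vc K^\text{II}=\vc A^\text{II}+2U\vc\alpha+\vc t\times\nabla\omega^2+\vc\Gamma,\qquad
\mathcal H^\text{II}=\tfrac12\U^2-\omega^2-\U\delta^\text{I}+\delta^\text{II}-\im(\vc z\cdot\nabla\xi^2).
\end{gather}
After eliminating $\vc\pi$, the part of $\mathcal H$ linear in $G$ is
\begin{equation}
\frac{\delta^\text{I}-(2\gamma^2-1)\U-\vc p\cdot\re(\vc z\times\nabla\xi)}{\gamma}
+2\vc p\cdot\vc\alpha+\im(\vc z\cdot\nabla\xi)=F_1+\frac{Df}\gamma .
\end{equation}
The equality holds through weight 5 by Eqs.~\eqref{ident}, with
\begin{gather}
f=\gamma f_0+\vc p\cdot\vc\eta+\tfrac12C(\vc p\cdot\vc t)S_t\omega,\nonumber\\
f_0=-u^3(CN_t+2C_bN_b)\,\vc n\cdot(\vc t\times\vc b),\qquad
\vc\eta=\tfrac12u^2\big[3(CN_t+N_b)\vc t-Ct^2\vc n\big].
\end{gather}

We add $\dot f$ to $\mathcal L$ and replace $\vc\pi$ by $\vc p$ in its third term,
moving the difference into the Hamiltonian. The kinetic terms are then canonical in
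$\vc r=\vc y-\vc t\times\vc p/(1+\gamma)$. The $G^2$ terms are
\begin{align}
F_2&=\mathcal H^\text{II}-\vc p\cdot\vc K^\text{II}-\vc K\cdot\partial_{\vc p}(F_1+Df)-\tfrac12\vc K^2\nonumber\\
&\quad-\vc t\cdot(\dot{\vc p}\times\vc K)+\tfrac12\dot{\vc t}\cdot(\vc p\times\vc k)
-\tfrac12\vc t\cdot(\vc k\times D\vc k)\nonumber\\
&\quad-(\dot{\vc y}-\vc p/\gamma)\cdot\nabla f-\dot{\vc p}\cdot\partial_{\vc p}f
-\dot{\vc t}\cdot\partial_{\vc t}f .
\end{align}
The three lines come from eliminating $\vc\pi$, from the third term of $\mathcal L$,
and from $\dot f$. In them we may use the leading equations of motion, which amounts
to a redefinition of variables~\cite{DS91}. To the required orders these are
$\dot{\vc p}=-\nabla F_1$, $\dot{\vc y}-\vc p/\gamma=\vc k-3u\vc p$, and
Eq.~\eqref{prec} with $\epsilon_1=1$.

At weight 4 this gives
\begin{equation}
\tfrac12\U^2-\omega^2-4u\delta_0-2\vc t\cdot\nabla(\U\omega)+\tfrac12\vc k^2+u^2N_\eta
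=\tfrac12u^2+F_2^{(2)} .
\end{equation}
At weight 5, up to a total derivative, it gives the weight-5 parts of
\begin{subequations}\label{Rs}
\begin{align}
R_1&=-\vc p\cdot(\vc A^\text{II}+\vc\Gamma)-S_t(\U^2-2\omega^2),\\
R_2&=-U\,\vc p\cdot(8\vc\alpha+3\vc\tau),\\
R_3&=\delta^\text{II}-2u\,\vc p\cdot\vc d-uS_t(\delta_0+\vc t\cdot\nabla\omega),\\
R_4&=-2\vc k\cdot[\vc t\times\nabla(\vc p\cdot\Av)]+\tfrac12\dot{\vc t}\cdot(\vc p\times\vc k)
-\tfrac12\vc t\cdot(\vc k\times D\vc k),\\
R_5&=\vc k\cdot D\vc\eta+2\vc\eta\cdot\nabla(\vc p\cdot\Av)-\dot{\vc t}\cdot\partial_{\vc t}(\vc p\cdot\vc\eta),\\
R_6&=4u^2p_rf_0-\dot{\vc t}\cdot\partial_{\vc t}f_0
+\tfrac12Cu^2\,\vc n\cdot\partial_{\vc p}\big[(\vc p\cdot\vc t)S_t\omega\big].
\end{align}
\end{subequations}
Only the curls of $\vc A^\text{II}$ and $\vc\Gamma$ are needed: if
$\nabla\times\vc X$ is homogeneous of degree $-n$, then
$\vc p\cdot\vc X\simeq-\vc L\cdot(\nabla\times\vc X)/(n-2)$. The terms linear in spin
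are $u^3(2\ell_b-\frac52\ell_t)$ from $R_1$ and $-u^3(8\ell_b+3\ell_t)$ from $R_2$.
The cubic terms, reduced with Eq.~\eqref{rules}, are listed in Table~\ref{tab:test}.

\begin{table}[t]
\caption{Cubic-in-spin parts of Eq.~\eqref{Rs} in the basis \eqref{ebasis}. In each
block $C$ and $B$ belong to the body labeled 1, and omitted rows vanish. The function
$F_2^{(3)}$ is the sum of the two totals.}
\label{tab:test}
\renewcommand{\arraystretch}{1.35}
\begin{ruledtabular}
\begin{tabular}{lcccccc}
&$e_1$&$e_2$&$e_3$&$e_4$&$e_5$&$e_6$\\ \hline
\multicolumn{7}{l}{$(\vc a_1,\vc a_2)=(\vc t,\vc b)$}\\
$R_2$&$-\frac32C$&$\frac92C$&$-\frac32$&$-\frac32-4C$&$3+4C$&$6-16C$\\
$R_3$&$\frac32C-7B$&$-\frac{15}2C+35B$&$1-\frac{13}2C$&$2-\frac{17}2C$&$-5+28C$&$-1+11C$\\
$R_4$&$\frac72$&$-6$&$\frac74$&$\frac{33}4$&$-6$&$\frac92+3C$\\
$R_5$&$\frac32C$&$-9C+\frac92C^2$&$\frac32-\frac12C$&$-\frac32+\frac32C$&$-3$&$-6$\\
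$R_6$&0&0&0&0&0&$-7C$\\
total&$\frac72+\frac32C-7B$&$-6-12C+\frac92C^2+35B$&$\frac{11}4-7C$&$\frac{29}4-11C$&$-11+32C$&$\frac72-9C$\\ \hline
\multicolumn{7}{l}{$(\vc a_1,\vc a_2)=(\vc b,\vc t)$}\\
$R_1$&$\frac12C+\frac32B$&$\frac32C-\frac{15}2B$&$\frac74-\frac54C$&$-\frac32-\frac72C$&$\frac{13}4+\frac{29}4C$&$-4-8C$\\
$R_2$&$-4C-4B$&$12C+20B$&$-4-\frac32C$&$-4-\frac92C$&$8+9C$&$16-9C$\\
$R_4$&0&0&$\frac52$&$\frac72$&$-4$&$-8$\\
$R_5$&0&0&$-\frac34$&$\frac34$&$-\frac32$&$\frac32$\\
$R_6$&0&0&$-\frac12C$&$\frac12C$&$C$&$10C$\\
total&$-\frac72C-\frac52B$&$\frac{27}2C+\frac{25}2B$&$-\frac12-\frac{13}4C$&$-\frac54-\frac{15}2C$&$\frac{23}4+\frac{69}4C$&$\frac{11}2-7C$
\end{tabular}
\end{ruledtabular}
\end{table}

\section{Transforming the spin-squared terms of Ref.~\cite{KSVB}}
\label{app:S2}

The SEOB$_\text{TM}$ Hamiltonian of Ref.~\cite{KSVB} is correct through weight 6 at
quadratic order in spin. Its potentials are given in Appendix~B\,2 of that reference.
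We keep the name $Q^{S^2}$ and write the others as
\begin{equation}
A^{SS}+A^{nS}=\alpha_3u^3+\alpha_4u^4+\alpha_5u^5,\quad
B_{np}^{SS}+B_{np}^{nS}=\beta_3u^3+\beta_4u^4,\quad
B_p^{nS}=(u^3\tn B_3+u^4\tn B_4)_{nn}.
\end{equation}

The change to spheroidal coordinates is generated by
$\frac12u(a^2p_r-N_a\,\vc p\cdot\vc a)$. Its orbital bracket converts the Kerr terms
to Eq.~\eqref{Heff}. Acting on the nonspinning corrections $2\nu u^3$ and
$6\nu u^2p_r^2$, it adds $3\nu u^5(a^2-N_a^2)$ to $\delta A$ and
$6\nu u^4[p_r^2(a^2-N_a^2)+2p_r(\vc a\vc a)_{n\perp}]$ to $W_+$. Its spin bracket with
the spin-orbit term, whose importance was pointed out in Ref.~\cite{KSVB}, adds
\begin{equation}\label{spinbr}
\tfrac12u^3\big[\Pi[\vc a\vc c]+2p_r(\vc a\vc c)_{n\perp}+p_r\,\vc\ell\cdot(\vc c\times\vc a)\big],
\qquad \vc c=G_{S^*}\vc s+\nu(G_S-G_{S^*})\vc a,
\end{equation}
to $H^\text{eff}$, where $\Pi[\tn M]=\tn M_{\perp\perp}-p_\perp^2\tn M_{nn}$.

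The last term of Eq.~\eqref{spinbr} is a time derivative along the nonspinning motion.
The other terms, and $B_p^{nS}p^2$, are reduced modulo such derivatives with
\begin{subequations}
\begin{gather}
u^3\Pi[\tn M]\cong u^3(3-4u)p_r\tn M_{n\perp},\qquad
u^4\Pi[\tn M]\cong4u^4p_r\tn M_{n\perp},\\
u^3p_r^2\Pi[\tn M]\cong\tfrac13u^3(p_r^2-2u)p_r\tn M_{n\perp},\qquad
u^3p_\perp^2p_r\tn M_{n\perp}\cong\tfrac43u^3(p_r^2+u)p_r\tn M_{n\perp},\\
u^3(1-3u)p_\perp^2\tn M_{nn}\cong u^3\big[(u+2p_r^2-6up_r^2)\tn M_{nn}-2(1-2u)p_r\tn M_{n\perp}\big],\\
u^4p_\perp^2\tn M_{nn}\cong u^4\big[(u+3p_r^2)\tn M_{nn}-2p_r\tn M_{n\perp}\big].
\end{gather}
\end{subequations}
These hold through weight 6. They follow by differentiating $u^d\tn M_{n\perp}$ and
$u^dp_r\tn M_{nn}$ for $d=2,3$, together with $u^2p_r^2\tn M_{n\perp}$,
$u^2p_\perp^2\tn M_{n\perp}$, and $u^2p_r\Pi[\tn M]$, along Schwarzschild geodesics.

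The weight-3 part of the generator used in this reduction is
$-\frac12u^2[p_r(\tn B_3)_{nn}+(\vc a\vc c_0)_{n\perp}]+\frac14u^2\vc\ell\cdot(\vc s\times\vc a)$,
with $\vc c_0=\frac32\vc s+\frac\nu2\vc a$. Its spin bracket with $u^2\ell_m$ has
weight 6. After reduction, that bracket gives the terms with $1-4\nu$ and with
\begin{equation}
\tn X=\sum_i3\kappa_i\big[2(1-\nu)\tilde C_i+\epsilon_i^2\big]\vc a_i\vc a_i
+\tfrac38(3+2\nu)\vc a_1\vc a_2
\end{equation}
in the total
\begin{subequations}\label{S2map}
\begin{align}
\delta A^{S^2}&=u^3\alpha_3+u^4\big[\alpha_4-2\alpha_3+(\tn B_3)_{nn}\big]
+u^5\big[\alpha_5-2\alpha_4+(\tn B_4)_{nn}+3\nu(a^2-N_a^2)-\tfrac32(1-4\nu)N_1N_2\big],\\
W_+^{S^2}&=u^3p_r^2\big[\beta_3+3(\tn B_3)_{nn}\big]+u^3p_r\big[5\vc a\vc c_0-2\tn B_3\big]_{n\perp}\nonumber\\
&\quad+Q^{S^2}+u^3p_r^3\big[(\tfrac{35}8-\tfrac{21}4\nu)\vc a\vc s
+\nu(\tfrac{175}{24}-\tfrac{21}8\nu)\vc a\vc a\big]_{n\perp}\nonumber\\
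&\quad+u^4p_r^2\big[\beta_4-2\beta_3+(4\tn B_4-3\tn B_3)_{nn}+6\nu(a^2-N_a^2)-\tfrac92(1-4\nu)N_1N_2\big]\nonumber\\
&\quad+u^4p_r\big[\tn X-2\tn B_4+(1-3\nu)\vc a\vc s+\nu(\tfrac{59}3+\tfrac32\nu)\vc a\vc a\big]_{n\perp}.
\end{align}
\end{subequations}

\section{Coefficients of the \NF\ Hamiltonian}
\label{app:coeffs}

Through 4.5PN order, the potentials in Eq.~\eqref{Heff} are
\begin{equation}
\delta A=A_0-1+2u+\delta A^{S},\qquad
W_+=(A_0\bar D_0-1+2u)p_r^2+Q_0+W_+^{S^2},\qquad
W_-=W_-^S+W_-^{S^3}.
\end{equation}
Here $A_0(u)$, $\bar D_0(u)$, and $Q_0(u,p_r)$ are the nonspinning 4PN potentials of
Ref.~\cite{DJS15}. The term $W_-^S$ is Eq.~\eqref{SOa} with the N$^3$LO
gyrogravitomagnetic factors of Ref.~\cite{Antonelli}, which continue Eq.~\eqref{SOb}
to cubic polynomials in $u$ and $p_r^2$.

The even-in-spin terms follow from Eqs.~\eqref{NLOeven} and \eqref{S2map}:
\begin{subequations}
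\begin{align}
\delta A^S&=-2(U-U^\text{K})+u^4\big[\tr\tn M_1+(\tn M_2)_{nn}\big]+u^5\big[\tr\tn M_3+(\tn M_4)_{nn}\big],\\
W_+^{S^2}&=6u^3\big[p_r^2(3\tn Y_{nn}-\tr\tn Y)-2p_r\tn Y_{n\perp}\big]
+u^4\big[p_r^2\tr\tn M_5+p_r^2(\tn M_6)_{nn}+p_r(\tn M_7)_{n\perp}\big]\nonumber\\
&\quad+u^3\big[p_r^4\tr\tn M_8-3p_r^4(\tn M_8)_{nn}+4p_r^3(\tn M_8)_{n\perp}\big].
\end{align}
\end{subequations}
The difference $U-U^\text{K}$ is kept through quartic order in spin and vanishes for
black holes. The tensors $\tn M_i$ are given in Table~\ref{tab:S2}, where $X\equiv X_2$
and
\begin{align}
\lambda_1&=-\tfrac1{28}(102-309X+207X^2),&
\lambda_2&=-\tfrac{11}2+\tfrac{173}4X-\tfrac{183}4X^2+12X^3,\nonumber\\
\lambda_3&=-15+\tfrac{193}2X-82X^2+25X^3-\tfrac54X^4,&
\lambda_4&=\tfrac{35}4X-\tfrac{55}4X^2+10X^3-5X^4 .
\end{align}

\begin{table}[t]
\caption{Coefficients of the spin-squared tensors. The coefficient of
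$\vc a_2\vc a_2$ follows from that of $\vc a_1\vc a_1$ by $X\to X_1$ and
$\tilde C_1\to\tilde C_2$.}
\label{tab:S2}
\renewcommand{\arraystretch}{1.35}
\begin{ruledtabular}
\begin{tabular}{lll}
&$\vc a_1\vc a_1$&$\vc a_1\vc a_2$\\ \hline
$\tn M_1$&$3X-\frac12X^2-2(1-X)\tilde C_1$&$2-\nu$\\
$\tn M_2$&$-11X+\frac54X^2+6(1-X)\tilde C_1$&$-9+\frac52\nu$\\
$\tn M_3$&$\frac{75}4X-\frac{93}4X^2+6X^3-\frac38X^4+\lambda_1\tilde C_1$&$\frac92+\frac{177}8\nu+\frac34\nu^2$\\
$\tn M_4$&$-\frac{169}4X+48X^2-12X^3+\frac58X^4-3\lambda_1\tilde C_1$&$-\frac{63}4-\frac{283}8\nu-\frac54\nu^2$\\
$\tn M_5$&$\frac{203}4X-\frac{181}2X^2+42X^3-5X^4+\lambda_2\tilde C_1$&$8+29\nu+10\nu^2$\\
$\tn M_6$&$-\frac{613}4X+260X^2-117X^3+\frac{91}8X^4-3\lambda_2\tilde C_1$&$-\frac{63}2-\frac{805}8\nu-\frac{91}4\nu^2$\\
$\tn M_7$&$\frac{149}2X-\frac{299}2X^2+67X^3-\frac{27}4X^4+\lambda_3\tilde C_1$&$\frac{37}4+\frac32\nu+\frac{17}2\nu^2$\\
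$\tn M_8$&$\frac{55}4X-\frac{125}4X^2+25X^3-\frac{55}8X^4+\lambda_4\tilde C_1$&$\frac52+\frac{45}8\nu-\frac{25}4\nu^2$
\end{tabular}
\end{ruledtabular}
\end{table}

The cubic-in-spin potential is Eq.~\eqref{WS3}, with $\tn\Theta$ and $\tn Z$ from
Eq.~\eqref{defs} and $K=\sum_{i=1}^6c_ie_i+(1\leftrightarrow2)$, where
\begin{subequations}\label{cs}
\begin{align}
c_1&=-\tfrac18(90X-72X^2+9X^3)-\tfrac18\tilde C_1(4+26X-44X^2+5X^3)
+\tfrac12\tilde B_1(5-10X+X^2),\\
c_2&=\tfrac18(356X-284X^2+29X^3)+\tfrac14\tilde C_1(18+48X-96X^2+9X^3)
+\tfrac92X\tilde C_1^2-\tfrac52\tilde B_1(5-10X+X^2),\\
c_3&=-\tfrac1{16}(47+53X-61X^2)+\tfrac1{16}\tilde C_1(9-27X+X^2+X^3),\\
c_4&=-\tfrac1{16}(55+73X+3X^2-14X^3)+\tfrac1{16}\tilde C_1(21-31X+17X^2+9X^3),\\
c_5&=\tfrac18(70+86X-47X^2-5X^3)-\tfrac14\tilde C_1(12-28X+5X^2+3X^3),\\
c_6&=-\tfrac18(23+57X-97X^2-10X^3)-\tfrac18\tilde C_1(83+127X-53X^2-5X^3).
\end{align}
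\end{subequations}
All corrections vanish for a nonspinning test mass around a black hole, so that limit
is exact.

\begin{thebibliography}{99}
\bibitem{BD99} A.~Buonanno and T.~Damour, Phys. Rev. D \textbf{59}, 084006 (1999).
\bibitem{DJS00} T.~Damour, P.~Jaranowski, and G.~Sch\"afer, Phys. Rev. D \textbf{62}, 084011 (2000).
\bibitem{DJS08} T.~Damour, P.~Jaranowski, and G.~Sch\"afer, Phys. Rev. D \textbf{78}, 024009 (2008).
\bibitem{BJ13} S.~Balmelli and P.~Jetzer, Phys. Rev. D \textbf{87}, 124036 (2013).
\bibitem{Damour01} T.~Damour, Phys. Rev. D \textbf{64}, 124013 (2001).
\bibitem{BD15} S.~Balmelli and T.~Damour, Phys. Rev. D \textbf{92}, 124022 (2015), arXiv:1509.08135.
\bibitem{KSVB} M.~Khalil, J.~Steinhoff, J.~Vines, and A.~Buonanno, Phys. Rev. D \textbf{101}, 104034 (2020), arXiv:2003.04469.
\bibitem{v5} M.~Khalil \emph{et al.}, Phys. Rev. D \textbf{108}, 124036 (2023), arXiv:2303.18143.
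\bibitem{Antonelli} A.~Antonelli, C.~Kavanagh, M.~Khalil, J.~Steinhoff, and J.~Vines, Phys. Rev. Lett. \textbf{125}, 011103 (2020); Phys. Rev. D \textbf{102}, 124024 (2020).
\bibitem{LMV} M.~Levi, S.~Mougiakakos, and M.~Vieira, JHEP \textbf{01} (2021) 036.
\bibitem{LMY} M.~Levi, R.~Morales, and Z.~Yin, arXiv:2210.17538.
\bibitem{CCH} W.-M.~Chen, M.-Z.~Chung, and Y.-t.~Huang \emph{et al.}, arXiv:2111.13639.
\bibitem{Bern} Z.~Bern, D.~Kosmopoulos, A.~Luna, R.~Roiban, and F.~Teng, arXiv:2203.06202.
\bibitem{SEOBPM} A.~Buonanno, G.~Mogull, R.~Patil, and L.~Pompili, Phys. Rev. Lett. \textbf{133}, 211402 (2024).
\bibitem{LEOB} T.~Damour, A.~Nagar, A.~Placidi, and P.~Rettegno, arXiv:2503.05487.
\bibitem{Vines} J.~Vines, Class. Quantum Grav. \textbf{35}, 084002 (2018), arXiv:1709.06016.
\bibitem{UEOB} H.~Lee, K.~Lee, S.~Lee, and T.~Rahnuma, arXiv:2612.46022.
\bibitem{VS} J.~Vines and J.~Steinhoff, Phys. Rev. D \textbf{97}, 064010 (2018), arXiv:1606.08832.
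\bibitem{DJS15} T.~Damour, P.~Jaranowski, and G.~Sch\"afer, Phys. Rev. D \textbf{91}, 084024 (2015).
\bibitem{CHKL} M.-Z.~Chung, Y.-t.~Huang, J.-W.~Kim, and S.~Lee, arXiv:2003.06600.
\bibitem{VSB} J.~Vines, J.~Steinhoff, and A.~Buonanno, Phys. Rev. D \textbf{99}, 064054 (2019).
\bibitem{Damour20} T.~Damour, Phys. Rev. D \textbf{102}, 024060 (2020).
\bibitem{LS} M.~Levi and J.~Steinhoff, JHEP \textbf{09} (2015) 219, arXiv:1501.04956.
\bibitem{DS91} T.~Damour and G.~Sch\"afer, J. Math. Phys. \textbf{32}, 127 (1991).
\bibitem{KLY} J.-W.~Kim, M.~Levi, and Z.~Yin, arXiv:2209.09235.
\bibitem{LY} M.~Levi and Z.~Yin, arXiv:2211.14018.
\bibitem{Exact} H.~Stephani, D.~Kramer, M.~MacCallum, C.~Hoenselaers, and E.~Herlt, \emph{Exact Solutions of Einstein's Field Equations}, 2nd ed. (Cambridge University Press, 2003), Chap.~18.
\bibitem{Marsat} S.~Marsat, Class. Quantum Grav. \textbf{32}, 085008 (2015), arXiv:1411.4118.
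\end{thebibliography}

\end{document}
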